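\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{On memory effects in tests of Bell inequalities with overlapping trials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is proved that photon tests of the CH-Eberhard inequality remain valid
if each measuring device remembers the past of both wings and also knows
all its own future settings. A local model of this kind gives a relative
violation $\delta$, on at least $m$ relevant detection events, with
probability at most $\exp(-\delta^2m/12)$, whatever the number of empty
trials. The constant $1/12$ cannot be raised above $1/4$, so that the
usual value $1/2$ does not apply to these models. A similar upper bound
holds for every two-party Bell inequality.
\end{abstract}

\section{Introduction}

A Bell inequality\cite{Bell} restricts the probabilities that a local hidden
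variables model may assign to the outcomes obtained by two distant parties,
Alice and Bob. Violations have been observed with the detection and locality
loopholes closed together\cite{Hensen,Shalm,Giustina}. An experiment,
however, yields counts rather than probabilities. It speaks against local
realism only so far as every local model is unlikely to produce those
counts, including the models in which the trials influence one another. This
is the problem of the \textit{memory loophole}. The aim of this note is to
solve it without an assumption about timing on which the existing analyses
of photon tests rest.

In a model with 2-sided memory the behaviour of the devices in a trial may
depend on the settings and outcomes of all earlier trials, in both wings. It
is taken for granted that each outcome is definite before the next local
setting is chosen. That does not follow from the space-like separation
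required of each trial. It fails if the settings are drawn in batches, or if
the repetition period is shorter than the time needed for an outcome to
become definite. The trials then overlap, and an outcome may depend also on
\emph{later} settings of its own wing.

Barrett et al.\cite{Barrett} and Gill\cite{Gill} showed that 2-sided memory
does not spoil a test of the CHSH inequality\cite{CHSH}. Santos\cite{Santos}
considered the CH-Eberhard inequality\cite{Eberhard}, which is used in photon
experiments, where most trials are empty. He showed that it survives 2-sided
memory at the level of probabilities, and left the fluctuations aside. For
that model they are controlled by martingale methods: Bierhorst\cite
{Bierhorst} obtained exact P-values in which the empty trials play no role,
Kofler et al.\cite{Kofler} included biased settings, and general
inequalities are treated in refs.\cite{Zhang,Elkouss}. These methods require
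each setting to be random given the earlier outcomes. With overlapping trials
that is false, because an early outcome may reveal a later setting.

Barrett et al.\ also introduced \textit{collective} models, in which each
device sees all its own settings but none of the other wing. They conjectured
that the CHSH fluctuations remain small. This follows from the theory of
parallel repetition of games\cite{Raz}, in the form given by Rao\cite{Rao};
for the probability of winning all the CHSH trials see Barak et al.\cite
{Barak} and Ambainis\cite{Ambainis}. Those results do not allow 2-sided
memory. They also measure the violation per trial, which, as explained below,
is of no use in photon tests. In the following I remove both limitations.

Consider a test with a number $N$ of trials, fixed in advance. In the $n$th
trial Alice has a setting $x_n\in\{a,a'\}$ and Bob a setting $y_n\in\{b,b'\}$.
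Their outcomes $\alpha_n,\beta_n$ are ``$+$'' for a detection and ``$0$'' for
none. The CH-Eberhard inequality is
\begin{equation}
P(++\mid ab)\leq P(+0\mid ab')+P(0+\mid a'b)+P(++\mid a'b').  \label{CH}
\end{equation}
Let $N_+$ be the number of trials with the result on the left side and $N_-$
the number with one of the three results on the right side. I put
\[
M=N_++N_-,\qquad J=N_+-N_-.
\]
For 2-sided memory and unbiased settings the martingale methods give
\begin{equation}
\Pr(M\geq m,\ J\geq\delta M)\leq\exp(-\delta^2m/2),  \label{usual}
\end{equation}
and the constant $1/2$ is the best possible.

It is essential that $N$ does not appear in eq.(\ref{usual}), as
Bierhorst\cite{Bierhorst} stressed. The experiment of Giustina et al.\cite
{Giustina} had $N\simeq3.5\times10^9$, $M\simeq2.76\times10^5$ and
$J/M\simeq0.023$, whence $J^2/N\simeq0.01$. Two detectors that always fire
would reach that value of $J$ with probability close to $1/2$. Thus no bound
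expressed in terms of $J$ and $N$ alone can make such a violation significant.

I now define the models to be excluded. Suppose that each station draws its
settings in order. Suppose also that Alice's $n$th outcome becomes definite
outside the future light cone of the choice of $y_n$. Then it is outside the
future light cones of the choices of $y_{n+1},y_{n+2},\dots$ too. With the
same condition on Bob, and no other assumption about timing, locality gives
\begin{equation}
\alpha_n=\alpha_n(\lambda,x,y_{<n}),\qquad
\beta_n=\beta_n(\lambda,y,x_{<n}).  \label{model}
\end{equation}
Here $x=(x_1,\dots,x_N)$ and $x_{<n}=(x_1,\dots,x_{n-1})$, and similarly for
$y$. The functions are arbitrary, and the hidden variable $\lambda$, with any
distribution $\rho(\lambda)$, includes all the randomness of the source and
the detectors. Eq.(\ref{model}) contains the collective models. It also
contains the models with 2-sided memory, because in these the earlier outcomes
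are themselves functions of $\lambda$ and of the earlier settings.

Throughout, $x$ and $y$ are independent for given $\lambda$. Their
distributions will be written $p(x)=\prod_np_n(x_n)$ and
$q(y)=\prod_nq_n(y_n)$, where $p_n$ may depend on $(\lambda,x_{<n})$ and $q_n$
on $(\lambda,y_{<n})$. The settings are called unbiased if all the $p_n$ and
$q_n$ are uniform. The main result is the following.

\begin{theorem}
For every model of the form (\ref{model}) with unbiased settings, every $N$,
every $m>0$ and every $0<\delta\leq1$,
\begin{equation}
\Pr(M\geq m,\ J\geq\delta M)\leq\exp(-\delta^2m/12).  \label{main}
\end{equation}
\end{theorem}

For $m=2.76\times10^5$ and $\delta=0.023$ the right side is below $10^{-5}$,
so that the bound is useful at the size of existing experiments. Some loss
with respect to eq.(\ref{usual}) cannot be avoided:

\begin{theorem}
Let $n_+\geq n_-\geq0$ be integers whose sum $m$ is even and positive, and let
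$\delta=(n_+-n_-)/m$. For a suitable $N$ there is a collective model with
unbiased settings such that
\begin{equation}
\Pr(N_+=n_+,\ N_-=n_-)\geq
\frac{\exp\left[-(\delta^2+\delta^4)m/4\right]}{2(m+1)^2}.  \label{attack}
\end{equation}
\end{theorem}

For weak violations a local model may therefore attain roughly the square
root of the usual P-value, and the exponent in eq.(\ref{main}) is within a
factor 3 of the best one.

Theorem 1 will be derived from a statement about arbitrary two-party tests.
Let Alice have $k\geq2$ settings, and let Bob's settings and all the outcomes
range over finite sets. The record of a trial will be written
$z=(u,\alpha;v,\beta)$, where $u$ and $v$ are the settings.

\begin{theorem}
Let $R$ and $c$ be positive functions of the record. Assume that every
$p_n$ and $q_n$ that occurs fulfils
\begin{equation}
\sum_vq_n(v)\max_\beta\prod_uR(u,\alpha(u);v,\beta)^{1/k}\leq1  \label{c1}
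\end{equation}
for every assignment $u\mapsto\alpha(u)$ of outcomes to Alice's settings, and
\begin{equation}
c(z)\geq1-\gamma+\frac{\gamma}{R(z)},\qquad
\gamma=(k-1)!\prod_{u'\neq u}p_n(u'),  \label{c2}
\end{equation}
for every record $z=(u,\alpha;v,\beta)$. Then the records $z_1,\dots,z_N$ of
any model of the form (\ref{model}) satisfy
\begin{equation}
E\prod_{n=1}^Nc(z_n)^{-1/(2k-1)}\leq1.  \label{general}
\end{equation}
\end{theorem}

The proof compares $k$ copies of Alice with a single Bob. That a symmetric
extension to as many copies as there are settings enforces the Bell
inequalities is a known idea\cite{Terhal}. The difficulty here is that Bob's
outcome depends on Alice's earlier settings. The copies must share those
settings, and so a new extension is needed at every trial. The lemma below
shows that the total cost of all these extensions, measured by entropy, is
controlled by a single mutual information. It uses conditionally independent
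copies, as in ref.\cite{Yeung}, and it is an entropic relative of the
Cauchy-Schwarz argument for box norms\cite{Gowers}.

Let $\mu$ be any probability distribution of a pair $(X,Y)$ of strings of
settings. By an \textit{extension} of $\mu$ I mean a distribution of
$(\mathbf X,Y)$, with $\mathbf X=(X^1,\dots,X^k)$, which is invariant under
permutations of the $X^i$ and gives $(X^1,Y)$ the distribution $\mu$. For a
history $h=(x_{<n},y_{<n})$ of positive probability $\mu(h)$, let $\mu_h$ be
$\mu$ conditioned on $h$. In an extension of $\mu_h$ the $n$th entries of
$X^i$ and $Y$ will be called $U^i$ and $V$. The letter $H$ denotes Shannon
entropy, with natural logarithms.

\begin{lemma}
An extension of each $\mu_h$ may be chosen in such a way that the quantities
\[
S_h=H(V\mid\mathbf X)+H(U^2,\dots,U^k\mid X^1,Y)
\]
fulfil
\begin{equation}
\sum_{n=1}^N\sum_{h}\mu(h)S_h\geq(k-1)H(X)+H(Y)-(2k-1)I.  \label{lemma}
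\end{equation}
The inner sum runs over the histories preceding the trial $n$. On the right
side the entropies refer to $\mu$, and $I=H(X)+H(Y)-H(X,Y)$.
\end{lemma}

\textit{Proof.} For a distribution $\nu$ of $(X,Y)$ define
\[
\Psi(\nu)=\max\left[H(\mathbf X)+2H(Y\mid\mathbf X)\right],
\]
the maximum being taken over the extensions of $\nu$, which form a nonempty
compact set. For each $\mu_h$ I choose an extension attaining the maximum.

One extension of $\mu$ is obtained by making the $X^i$ independent for given
$Y$. It has $H(\mathbf X,Y)=H(Y)+kH(X)-kI$ and $H(\mathbf X)\leq kH(X)$.
Therefore
\begin{equation}
\Psi(\mu)\geq2H(\mathbf X,Y)-H(\mathbf X)\geq kH(X)+2H(Y)-2kI.  \label{start}
\end{equation}

Now fix $n$ and $h$ and take the chosen extension of $\mu_h$. Adjoin a string
$Y'$ which, for given $(\mathbf X,V)$, is an independent copy of $Y$, and put
$\mathbf Y=(Y,Y')$. The joint distribution is symmetric in $Y,Y'$ and in the
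$X^i$. As $V$ is a function of $Y$,
\begin{equation}
H(\mathbf X,\mathbf Y)=H(\mathbf X,V)+2H(Y\mid\mathbf X,V)
=\Psi(\mu_h)-H(V\mid\mathbf X).  \label{copy}
\end{equation}
On the other hand the chain rule gives
\begin{align}
H(\mathbf X,\mathbf Y)
&=H(U^1,V)+H(\mathbf Y\mid U^1,V)+H(X^1\mid\mathbf Y,U^1)\nonumber\\
&\quad+H(U^2,\dots,U^k\mid X^1,\mathbf Y)\nonumber\\
&\quad+H(X^2,\dots,X^k\mid U^2,\dots,U^k,X^1,\mathbf Y)\nonumber\\
&\leq H(U^1,V)+H(U^2,\dots,U^k\mid X^1,Y)\nonumber\\
&\quad+\left[H(\mathbf Y\mid U^1,V)+kH(X^1\mid\mathbf Y,U^1,V)\right].
\label{chain}
\end{align}
Here I have dropped conditioning variables, used subadditivity, and used that
$H(X^i\mid\mathbf Y,U^i)$ does not depend on $i$.

The square bracket is an average over the values $(u,v)$ of $(U^1,V)$. For one
such value take the conditional distribution of $(X^1,\mathbf Y)$, and replace
$X^1$ by $k$ copies $\tilde{\mathbf X}$ of it, independent for given
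$\mathbf Y$. The term of the bracket belonging to $(u,v)$ is precisely the
entropy of $(\tilde{\mathbf X},Y,Y')$. This distribution is still symmetric in
$Y,Y'$, so that its entropy is at most
$H(\tilde{\mathbf X})+2H(Y\mid\tilde{\mathbf X})$. Moreover
$(\tilde{\mathbf X},Y)$ is an extension of $\mu_{huv}$, where $huv$ is the
history $h$ followed by $(u,v)$. Hence that term is at most $\Psi(\mu_{huv})$,
and eqs.(\ref{copy}) and (\ref{chain}) lead to
\[
\Psi(\mu_h)\leq H(U^1,V)+S_h+\sum_{u,v}\mu(u,v\mid h)\,\Psi(\mu_{huv}).
\]
Multiply by $\mu(h)$ and sum over $h$ and $n$. The terms $H(U^1,V)$ add up to
$H(X,Y)$. The terms in $\Psi$ telescope, and $\Psi$ vanishes for a complete
history because nothing random is left. We get
\[
\sum_n\sum_h\mu(h)S_h\geq\Psi(\mu)-H(X,Y),
\]
which together with eq.(\ref{start}) gives eq.(\ref{lemma}). $\square$

\medskip
\textit{Proof of Theorem 3.} It is enough to prove eq.(\ref{general}) for fixed
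$\lambda$ and then to average with $\rho(\lambda)$. The product in
eq.(\ref{general}) is now a positive function $G(x,y)$. Let $\bar G$ be its
expectation and apply the lemma to $\mu(x,y)=p(x)q(y)G(x,y)/\bar G$. Averaging
the logarithm of this definition with $\mu$ we have
\begin{equation}
\ln\bar G=E_\mu\ln G-(D_X+D_Y+I),  \label{gibbs}
\end{equation}
where $D_X=-H(X)-E_\mu\ln p(X)$ and $D_Y=-H(Y)-E_\mu\ln q(Y)$ are relative
entropies, and so are nonnegative.

I shall use twice the following consequence of $\ln s\leq s-1$. Let $A,B$ be
random variables, $\pi$ a probability distribution and $g$ a positive function
such that $\sum_s\pi(s)g(s,B)\leq1$ for every value of $B$. Then
\begin{equation}
E\ln g(A,B)\leq-H(A\mid B)-E\ln\pi(A).  \label{bet}
\end{equation}

Fix $n$ and $h$, which also fixes $p_n$ and $q_n$, and work in the chosen
extension of $\mu_h$. Let $z^i$ be the $n$th record that the model assigns to
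the strings $(X^i,Y)$. All these pairs have the same history $h$. Thus
eq.(\ref{model}) implies that
\[
z^i=(U^i,\alpha^i;V,\beta),
\]
where $\alpha^i$ is a function of $X^i$ alone, and $\beta$ is a function of
$Y$ alone, the same for all $i$. This is the only place where locality is used.

Let $\chi=1$ if $U^1,\dots,U^k$ are all different and $\chi=0$ otherwise. Define
\[
g(v,\mathbf X)=\max_{\beta'}\prod_iR(U^i,\alpha^i;v,\beta')^{\chi/k}.
\]
By eq.(\ref{c1}) we may apply eq.(\ref{bet}) with $A=V$, $B=\mathbf X$ and
$\pi=q_n$. Using the symmetry of the copies,
\begin{align}
E\left[\chi\ln R(z^1)\right]
&=E\Big[\frac{\chi}{k}\sum_i\ln R(z^i)\Big]\leq E\ln g(V,\mathbf X)\nonumber\\
&\leq-H(V\mid\mathbf X)-E\ln q_n(V).  \label{first}
\end{align}
Next take $A=(U^2,\dots,U^k)$, $B=(X^1,Y)$, $\pi$ the product of $k-1$ factors
$p_n$, and $g=R(z^1)^{-\chi}/c(z^1)$. Under $\pi$ the event $\chi=1$ has the
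probability $\gamma$ of eq.(\ref{c2}), with $u=U^1$. Therefore eq.(\ref{bet})
applies again and gives
\begin{align}
-E\left[\chi\ln R(z^1)\right]-E\ln c(z^1)
&\leq-H(U^2,\dots,U^k\mid X^1,Y)\nonumber\\
&\quad-(k-1)E\ln p_n(U^1).  \label{second}
\end{align}
In the sum of eqs.(\ref{first}) and (\ref{second}) the terms with $\chi$ cancel:
\[
-E\ln c(z^1)\leq-S_h-(k-1)E\ln p_n(U^1)-E\ln q_n(V).
\]
The three expectations involve only $(X^1,Y)$, whose distribution is $\mu_h$.
Multiplying by $\mu(h)$, summing over $h$ and $n$ and using eq.(\ref{lemma})
we obtain
\[
(2k-1)E_\mu\ln G\leq(k-1)D_X+D_Y+(2k-1)I\leq(2k-1)(D_X+D_Y+I).
\]
By eq.(\ref{gibbs}) this means $\bar G\leq1$. $\square$

\medskip
\textit{Proof of Theorem 1.} For later use I begin with biased settings, such
that all the values of $p_n$ and $q_n$ lie between $(1-\varepsilon)/2$ and
$(1+\varepsilon)/2$, with $0\leq\varepsilon<1$. For $0<t<1/(1+\varepsilon)$ put
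\[
w_+=1+t(1-\varepsilon),\qquad w_-=1-t(1+\varepsilon).
\]
Let $w(z)=w_\pm$ for the records counted in $N_\pm$, and $w(z)=1$ for all
others. I apply Theorem 3 with $k=2$ and $R=w^2$.

If $\alpha$ and $\alpha'$ are the outcomes assigned to $a$ and $a'$, the
product in eq.(\ref{c1}) is $w(a,\alpha;v,\beta)\,w(a',\alpha';v,\beta)$. When
$\alpha=\alpha'=+$, its maximum over $\beta$ is $w_+$ for $v=b$ and $w_-$ for
$v=b'$. The left side of eq.(\ref{c1}) is then at most
\[
\tfrac12(1+\varepsilon)w_++\tfrac12(1-\varepsilon)w_-=1.
\]
For the other assignments a factor $w_+$ appears only if $\alpha=+$,
$\alpha'=0$, $v=b$ and $\beta=+$, and then the product is $w_+w_-\leq1$. So
eq.(\ref{c1}) holds in all cases. In eq.(\ref{c2}) the number $\gamma$ lies
between $(1-\varepsilon)/2$ and $(1+\varepsilon)/2$. We may thus take $c=1$ for
the records that are not counted and
\[
c_\pm=\tfrac12\left[(1\pm\varepsilon)+(1\mp\varepsilon)w_\pm^{-2}\right]
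\]
for those counted in $N_\pm$. The result is
\begin{equation}
E\left[c_+^{-N_+/3}\,c_-^{-N_-/3}\right]\leq1.  \label{counts}
\end{equation}

Now let $\varepsilon=0$. Then $-\ln c_\pm=F(\pm t)$, where, for $s>-1$,
\[
F(s)=-\ln\frac{1+(1+s)^{-2}}{2},\qquad F'(s)=\frac{2}{2+4s+3s^2+s^3}.
\]
I claim that
\begin{equation}
\Phi(t)\equiv(1+2t)F(t)+(1-2t)F(-t)\geq2t^2,\qquad0\leq t\leq\tfrac12.
\label{phi}
\end{equation}
Indeed $F'(s)\geq1-2s$, this being equivalent to $s^2(5+5s+2s^2)\geq0$.
Integration gives $F(t)-F(-t)\geq2t$. For $t<1/2$ we also have
\[
(1\pm2t)F'(\pm t)=\frac{2}{2+t^2(3\pm t)/(1\pm2t)},
\]
which is at least as large with the upper sign as with the lower one.
Consequently $\Phi'(t)\geq2[F(t)-F(-t)]\geq4t$, and eq.(\ref{phi}) follows
because $\Phi(0)=0$.

Choose $t=\delta/2$. If $M\geq m$ and $J\geq\delta M$, then
\begin{align*}
N_+F(t)+N_-F(-t)&=\frac M2\left[F(t)+F(-t)\right]+\frac J2\left[F(t)-F(-t)\right]\\
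&\geq\frac M2\,\Phi(t)\geq\frac{\delta^2m}{4}.
\end{align*}
On that event the variable in eq.(\ref{counts}) is at least
$\exp(\delta^2m/12)$, and Markov's inequality gives eq.(\ref{main}). $\square$

\medskip
Other Bell inequalities are treated in the same way. Let the settings be drawn
afresh in each trial, Alice's uniformly and Bob's with a fixed distribution.
Write the inequality as $EZ\leq0$ for a function $Z$ of the record, scaled so
that $|Z|\leq1$. Take $R=1+tZ$ with $0<t\leq1/2$. The geometric mean in
eq.(\ref{c1}) does not exceed the arithmetic mean, so that eq.(\ref{c1})
follows from the Bell inequality for deterministic outcomes. With equality in
eq.(\ref{c2}) we have $\gamma=k!/k^k$ and
$-\ln c\geq1-c\geq\gamma(tZ-2t^2Z^2)$. Putting $t=\delta/4$, with
$0<\delta\leq1$, Theorem 3 and Markov's inequality give
\begin{equation}
\Pr\Big(\sum_nZ(z_n)\geq\delta m,\ \sum_nZ(z_n)^2\leq m\Big)
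\leq\exp\Big[-\frac{k!}{k^k}\,\frac{\delta^2m}{8(2k-1)}\Big].  \label{any}
\end{equation}
The case $k=2$, $m=N$ includes the CHSH inequality. It extends the statement
conjectured by Barrett et al.\ from collective models to all models of the
form (\ref{model}).

\medskip
\textit{Proof of Theorem 2.} The model uses the empty trials to wait for a
favourable stretch of settings. It is a form of the correlated sampling used
by Barak et al.\cite{Barak} to construct strategies for repeated games.

Put $r=m/2$ and $j_\pm=n_\pm+r=m(1\pm\delta/2)$, and divide the trials into $L$
blocks of length $2m=j_++j_-$. Alice's device looks for the first block in
which exactly $j_+$ of her settings are $a$. It fires in all the trials of that
block and in no other trial. Bob's device does the same with the setting $b$.

A block qualifies for a given party with probability
$\theta=4^{-m}\binom{2m}{j_+}$. Both devices select the same block with
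probability $\theta^2\sum_{i=0}^{L-1}(1-\theta)^{2i}$. This tends to
$\theta/(2-\theta)$, and so it exceeds $\theta/2$ for $L$ large enough. (For
fixed $\delta>0$ the number of trials needed is exponential in $m$.) In a
common block the positions of the settings $a$ and those of the settings $b$
are independent uniform subsets of size $j_+$. They share exactly $n_+$
elements with probability $\binom{j_+}{r}\binom{j_-}{r}/\binom{2m}{j_+}$, and
in that case the settings $a'b'$ occur $j_--r=n_-$ times in the block. The
outcomes are $++$ inside the block and $00$ outside it. Hence
\begin{equation}
\Pr(N_+=n_+,\ N_-=n_-)\geq\frac12\cdot2^{-j_+}\binom{j_+}{r}\cdot
2^{-j_-}\binom{j_-}{r}.  \label{binom}
\end{equation}

The standard entropy estimate of a binomial coefficient reads
\[
2^{-j}\binom jr\geq\frac{e^{-jd(s)}}{j+1},\qquad s=1-\frac{2r}{j},\qquad
d(s)=\sum_{i\geq1}\frac{s^{2i}}{2i(2i-1)}.
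\]
As $d(1)=\ln2<7/10$, we have $d(s)\leq s^2/2+s^4/5$ for $|s|\leq1$. In our case
$s_\pm=\pm\delta/(2\pm\delta)$, so that
\[
j_+d(s_+)+j_-d(s_-)\leq\frac{m\delta^2}{4-\delta^2}+\frac{9m\delta^4}{80}
\leq\frac m4\left(\delta^2+\delta^4\right).
\]
Finally $(j_++1)(j_-+1)\leq(m+1)^2$, and eq.(\ref{attack}) follows from
eq.(\ref{binom}). $\square$

\medskip
It remains to discuss biased settings, which may produce an apparent violation
of eq.(\ref{CH})\cite{Santos,Kofler}. They are covered by eq.(\ref{counts}),
which shows that $\min\{1,\,c_+^{N_+/3}c_-^{N_-/3}\}$ is a valid P-value for
any $t$ chosen before the experiment. For small $t$ we have
$\ln c_\pm=\mp t(1\mp\varepsilon)^2+O(t^2)$. Thus for every
\begin{equation}
\kappa>\left(\frac{1+\varepsilon}{1-\varepsilon}\right)^2  \label{bias}
\end{equation}
there is a $t$ such that the P-value is exponentially small in $M$ whenever
$N_+\geq\kappa N_-$. The threshold (\ref{bias}) cannot be lowered, even for
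models without memory. If both detectors always fire, and $a$ and $b$ have
probability $(1+\varepsilon)/2$ each, then $N_+/N_-$ tends to the right side of
eq.(\ref{bias}). The overlap of the trials therefore costs nothing in the bias
that may be tolerated. The bias is allowed here to depend on $\lambda$ and on
the earlier settings of the same wing, but not on those of the other wing.

In conclusion, a photon test of the CH-Eberhard inequality does not need each
trial to end before the next one begins. With independent settings, it is
enough that each outcome lies outside the future light cone of the distant
choice belonging to the same trial. The probability that a local model imitates
a given relative violation then decreases exponentially with the number of
relevant detections, however many trials are empty. The price is a smaller
exponent than the one in eq.(\ref{usual}), which remains the appropriate bound
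for strictly sequential trials. I have shown that the best constant lies
between $1/12$ and $1/4$; its exact value is not determined here.

\end{document}
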